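# Exact orbital order of spinless p-band fermions near an optical Feshbach resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, without a mean-field ansatz, the orbital order of spinless fermions in the $p$ band of a cubic lattice near an optical Feshbach resonance. For any nonzero orbital-changing interaction in the strong-coupling region, we find all ground states of the quantum exchange model and prove a volume-independent gap. We then prove that axial long-range order survives in the underlying Hubbard model at finite tunneling and temperature. When the orbital-changing interaction is very weak, fourth-order tunneling replaces the $p_x\pm ip_y$ orbitals by period-four stripes of real orbitals.

---

Orbital exchange in a Mott insulator depends on the direction of the bond, so it can be frustrated even on a bipartite lattice [1]. Spinless fermions in the $p$ band of an optical lattice show this in a simple form. On the square lattice their orbitals alternate [2]. On the cubic lattice with isotropic interactions, the exchange model is macroscopically degenerate, and Monte Carlo simulations find an orbital liquid [3].

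An optical Feshbach resonance [4] makes the interaction orbital dependent. Hauke *et al.* [5] derived the resulting exchange model and minimized its energy over Gutzwiller product states. They found an antiferro-orbital phase and an axial phase, in which $p_z$ alternates with $p_x\pm ip_y$. They asked whether quantum fluctuations distort this diagram or produce a liquid. They also asked whether fluctuations break time-reversal symmetry spontaneously when the orbital-changing term is absent. To our knowledge, their calculation, reviewed in [6], is still the most complete treatment. Quantum Pirogov–Sinai theory [7,8] does not directly settle these questions, because it needs a dominant classical Hamiltonian, whereas here the noncommuting terms have comparable size.

In this article we address these questions with rigorous bounds. The model is [5]

$$
\begin{aligned}
H=&-\sum_{i,\mu,\nu}t_{\mu\nu}\big(c^\dagger_{\mu,i}c_{\mu,i+e_\nu}+\mathrm{h.c.}\big)\\
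&+\sum_i\Big[V_1n_{x,i}n_{y,i}+V_2(n_{x,i}+n_{y,i})n_{z,i}-V_3\,\ell_i\,n_{z,i}\Big].
\end{aligned}\tag{1}
$$

Here $\mu,\nu=x,y,z$, and $\ell_i=-\mathrm{i}c^\dagger_{x,i}c_{y,i}+\mathrm{h.c.}$ is the orbital angular momentum. The tunneling $t_{\mu\nu}$ equals $t>0$ for $\mu=\nu$ and $t_\perp$ otherwise. We first solve the exchange model, then prove axial order for Eq. (1) itself, and finally treat $V_3\to0$.

At strong coupling with one particle per site, the pair energies $V_1$ and $V_2\pm V_3$ are positive and much larger than $t$. The exchange constants are

$$
J_1=\frac{t^2}{V_1},\qquad J_2=\frac{t^2V_2}{V_2^2-V_3^2},\qquad J_3=\frac{t^2V_3}{V_2^2-V_3^2}.
$$

The strong-coupling region is therefore $J_1>0$, $h\equiv|J_3|<J_2$.

We say that a site has type $z$ if it holds a $p_z$ particle, and type $w$ if its particle lies in the span of $p_x$ and $p_y$. On a $w$ site, $\sigma_i=n_{x,i}-n_{y,i}$ and $\tau_i=\mathrm{sgn}(J_3)\ell_i$ are anticommuting Pauli operators. Bonds along $z$ are called vertical. The others are planar, with $\epsilon_{ij}=+1$ along $x$ and $-1$ along $y$. For $t_\perp=0$, the second-order Hamiltonian of Ref. [5] becomes

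$$
\begin{aligned}
H_{\rm eff}=&-\frac{J_1}{2}\sum_{\text{planar }ww}(1-\sigma_i\sigma_j)-\frac{J_2}{2}\sum_{\text{planar }wz}(1+\epsilon_{ij}\sigma_i)\\
&-\sum_{\text{vertical }wz}(J_2+h\tau_i),
\end{aligned}\tag{2}
$$

where $i$ is the $w$ end of a $wz$ bond. We work on a torus with $N=L^3$ sites and even $L\ge4$.

The type of every site is conserved, so each sector of Eq. (2) is a diluted transverse-field Ising model. The antiferro-orbital and axial product states are eigenstates, with energies $-2J_1N$ and $-2J_cN$, where

$$J_c=J_2+h/2 .$$

The difficulty is to exclude all other arrangements of the $z$ sites, in which clusters of $w$ sites gain energy by becoming entangled.

Such arrangements are serious competitors. Take $J_1=J_c$ and $L$ divisible by four, and place $z$ sites where $\lfloor i_x/2\rfloor+i_y+i_z$ is even. The $w$ sites then form independent dimers. Measured from $-2J_c$ per site, the three symmetric states of a dimer have energies $4h$, $7h/2$ and $4h+2J_2$. The middle one couples to the other two with amplitudes of modulus $2\sqrt2h$. This matrix has a negative eigenvalue when $7/2<2+8h/(4h+2J_2)$. Hence for $0<J_2<2h/3$ the dimer crystal lies below both product states, and the Gutzwiller diagram is incorrect there.

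We now show that nothing similar happens for $J_2>h$. Let $N_b$ count the *blocked* bonds, which are bonds along $\mu$ with $p_\mu$ at both ends. Let $N_m$ count the *mixed* sites, which are $w$ sites with both types among their six neighbors. A $w$ site with six $z$ neighbors is *isolated*. We claim the operator inequality

$$
\begin{aligned}
K&\equiv H_{\rm eff}\big|_{J_1=J_c}+2J_cN\\
&\ge 2(J_2-h)N_b+\frac{h}{800}N_m+2h\sum_{i\ \rm isolated}(1-\tau_i).
\end{aligned}\tag{3}
$$

Since $K$ is linear in the couplings, $K=(J_2-h)K_0+(h/4)K_*$. Here $K_0=2N_b$ is its value at $(J_1,J_2,h)=(1,1,0)$, and $K_*$ is its value at $(6,4,4)$. It is enough to prove

$$
K_*\ge \frac{N_m}{200}+8\sum_{i\ \rm isolated}(1-\tau_i).\tag{4}
$$

Fix the types. Share the constant $12$ of each $z$ site between its two vertical bonds, and that of each $w$ site among its four planar bonds. At every $w$ site add $\frac32\sum_j\epsilon_{ij}\sigma_i=0$. Dropping the positive contribution of the vertical $zz$ bonds leaves

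$$
\begin{aligned}
K_*\ge{}&\sum_{w}\kappa_i(2-4\tau_i)+\sum_{\text{planar }wz}\big(1-\tfrac12\epsilon_{ij}\sigma_i\big)\\
&+\sum_{\text{planar }ww}\big[3+3\sigma_i\sigma_j+\tfrac32\epsilon_{ij}(\sigma_i+\sigma_j)\big],
\end{aligned}\tag{5}
$$

where $\kappa_i$ is the number of vertical $z$ neighbors. We treat the $\kappa_i$ as free parameters. At first we allow only $\kappa_i=0$ (*frozen* sites) and $\kappa_i=2$ (*active* sites).

On frozen sites $\sigma_i$ is conserved, and we fix its value. A bond between two frozen sites is nonnegative. A bond between a frozen site and a $z$ site is at least $1/2$. A bond between an active site $i$ and a frozen site equals

$$
\tfrac92(1+\epsilon_{ij}\sigma_i)\quad\text{or}\quad\tfrac32(1-\epsilon_{ij}\sigma_i).\tag{6}
$$

Take any state of the active sites, and write $m_i=\langle\sigma_i\rangle$, $s_i=\langle\tau_i\rangle$ and $C_{ij}=\langle\sigma_i\sigma_j\rangle-m_im_j$. Since $(m_i+m_j+\epsilon_{ij}/2)^2\ge0$, a bond between two active sites has expectation at least

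$$
\tfrac{21}{8}-\tfrac32(m_i^2+m_j^2)+3C_{ij}.\tag{7}
$$

The correlations $C_{ij}$ are what a product ansatz omits. We bound them with the uncertainty relation, in the spirit of the sum-of-squares bounds of Ref. [9]. To an active site with $d_i=1,2,3,4$ active planar neighbors, assign the weight $\lambda_i=\frac92,\frac92,5,\frac{25}{4}$, respectively. Define $\Theta_{ij}=3/(2\sqrt{\lambda_i\lambda_j})$ for planar bonds between active sites, and $\Theta_{ij}=0$ otherwise. Then

$$
\|\Theta\|\le\max_i\frac{3d_i}{2\lambda_i}\le\frac{24}{25},\qquad(\Theta^2)_{ii}\le\frac{d_i}{2\lambda_i}.
$$

The lattice is bipartite, so odd powers of $\Theta$ have zero diagonal. The even part of $\sqrt{1+u}$ is concave in $u^2$ and equals $4/5$ at $u=24/25$. It is therefore at least $1-2u^2/9$ on the spectrum of $\Theta$. Hence $\Xi=\sqrt{1+\Theta}$ satisfies $\Xi_{ii}\ge1-d_i/(9\lambda_i)$.

Now set $O_i=\sum_j\Xi_{ij}\sqrt{\lambda_j}(\sigma_j-m_j)$. The uncertainty relation between $O_i$ and the third Pauli operator on site $i$ gives $\langle O_i^2\rangle\ge\lambda_i\Xi_{ii}^2s_i^2$. Summing over $i$ and using $\Xi^2=1+\Theta$, we obtain

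$$
3\sum_{\rm bonds}C_{ij}\ge\sum_i\big[a_is_i^2-\lambda_i(1-m_i^2)\big],\qquad a_i=\lambda_i\Big(1-\frac{d_i}{9\lambda_i}\Big)^2.\tag{8}
$$

This reduces the problem to single sites. Consider an active site with $d$ active and $k$ frozen planar neighbors. Its bonds to frozen and $z$ sites contribute at least $4-d+k/2-r|m|$, with $r=\frac32k+\frac12\big|\sum_{j\text{ of type }z}\epsilon_{ij}\big|$. For $d\ge1$, Eqs. (5)–(8) assign to it the energy

$$
\begin{aligned}
&8+\tfrac{5d}{16}+\tfrac k2-\lambda-8s+as^2-r|m|+\big(\lambda-\tfrac{3d}{2}\big)m^2\\
&\quad\ge 8+\frac{5d}{16}+\frac k2-\lambda-\eta-\frac{16}{a+\eta}-\frac{r^2}{4(\lambda-3d/2+\eta)}.
\end{aligned}\tag{9}
$$

In the second line we added $\eta(s^2+m^2-1)\le0$, with $\eta\ge0$, and completed the squares. The table lists all ten cases.

| $d$ | $a\ge$ | $k$ | $r\le$ | $\eta$ | Eq. (9) $\ge$ |
|---|---|---|---|---|---|
| 1 | 4.28 | 0 | 1/2 | 0 | 0.053 |
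| 1 | 4.28 | 1 | 5/2 | 0 | 0.053 |
| 1 | 4.28 | 2 | 7/2 | 1/2 | 0.090 |
| 1 | 4.28 | 3 | 9/2 | 1 | 0.016 |
| 2 | 4.06 | 0 | 1 | 0 | 0.017 |
| 2 | 4.06 | 1 | 2 | 1/2 | 0.116 |
| 2 | 4.06 | 2 | 3 | 1 | 0.062 |
| 3 | 4.35 | 0 | 1/2 | 0 | 0.134 |
| 3 | 4.35 | 1 | 3/2 | 1 | 0.071 |
| 4 | 5.39 | 0 | 0 | 0 | 0.031 |

For $d=0$ and $k=1,2,3$ we have $r\le2,4,5$, and the energy is at least $8+k/2-\sqrt{64+r^2}>0.05$. For $d=0$ and $k=4$ it is at least $2$ if all four bonds have the second form in Eq. (6), and at least $13-\sqrt{145}$ otherwise. For $d=k=0$ it is exactly $8(1-\tau_i)$.

Thus every active site with a planar $w$ neighbor costs at least $1/100$, and so does every frozen site with a planar $z$ neighbor. If some $\kappa_i$ equal $1$, the right side of Eq. (5) is the mean of the two operators obtained by setting all of these to $0$ or all to $2$. Each such site costs at least $1/100$ in one of the two. This proves Eqs. (4) and (3).

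The phase diagram now follows. The terms on the right of Eq. (3) commute, and for $0<h<J_2$ their common kernel has $N_m=N_b=0$. If $N_m=0$ and two $w$ sites are adjacent, every site has type $w$. Then $N_b=0$ allows at most half of each row to be $p_x$ and at most half of each column to be $p_y$, so each plane is a checkerboard. Otherwise all $w$ sites are isolated, and $N_b=0$ forces the three-dimensional $z/w$ checkerboard.

Finally, $J_1$ enters Eq. (2) only through $-J_1N_{xy}$, where $0\le N_{xy}\le2N$ counts planar bonds joining $p_x$ to $p_y$. The two checkerboards attain the two extreme values of $N_{xy}$. For all $0<|J_3|<J_2$, the exact ground-state energy is therefore

$$
E_0=-N\max\big(2J_1,\;2J_2+|J_3|\big),\tag{10}
$$

and the ground states fall into two classes.

(A) For $J_1>J_c$, the ground space is spanned by the $2^L$ states with a $p_x/p_y$ checkerboard in every plane.

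(B) For $J_1<J_c$, it is spanned by the two states with $p_z$ on one sublattice and $(p_x+\mathrm{i}\,\mathrm{sgn}(J_3)p_y)/\sqrt2$ on the other.

At $J_1=J_c$ the ground space is the direct sum of these two spaces. The gap is at least $\min\{2(J_2-h),\,h/800,\,|J_1-J_c|\}$, with the last entry omitted at $J_1=J_c$. The transition is first order, fluctuations do not shift it, and no phase intervenes.

Having solved the exchange model, we return to the Hubbard model (1). We set $V_2=1$ and add $-\mu_0\sum_i(n_i-1)$, where $n_i$ is the occupation and $0<\mu_0<\min(V_1,1-|V_3|)$. The on-site part $H_0$ then vanishes on singly occupied sites. It is strictly positive on all others, which we call *charged* and regard as a third type. Below, $c$ and $C$ are positive constants independent of $t$ and of the volume. We prove the following statement.

*Fix $V_1>0$ and $0<|V_3|<1$ with $J_1<J_c$. For every $\delta_0>0$ there is an $\varepsilon>0$ such that, whenever*

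$$
0<t\le\varepsilon,\qquad|t_\perp|\le\varepsilon t,\qquad0\le k_BT\le\varepsilon t^2,\tag{11}
$$

*Eq. (1) has an infinite-volume equilibrium state in which each site agrees with a given state of class (B) with probability at least $1-\delta_0$.*

Its translate is a second equilibrium state, so translation symmetry is spontaneously broken. The statement covers the whole open axial region, including points arbitrarily close to the boundary with (A).

We start with the local canonical transformation of Ref. [8]. For a set of sites $X$, let $P_X$ project onto single occupancy throughout $X$, let $Q_X=1-P_X$, and let $H_{0,X}$ be the part of $H_0$ in $X$. Define $S=S_1+\dots+S_4$ recursively. If $\tilde W_X$ are the terms of order $t^n$ produced by the earlier generators, set $S_n=\sum_X(H_{0,X}^{-1}Q_X\tilde W_XP_X-\mathrm{h.c.})$. Then $[S_n,H_0]$ cancels their off-diagonal blocks, and

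$$
H'=e^SHe^{-S}=H_0+\sum_{n\ge1}\sum_XW_X^{(n)},\qquad\sum_{X\ni i}\|W^{(n)}_X\|\le(Ct)^n.\tag{12}
$$

The terms are translation covariant, each $X$ is connected with $|X|\le n+1$, and $W_X^{(n)}$ commutes with $P_X$ for $n\le4$. The norm bound holds because $j\le n$ nested commutators produce at most $[C(n+1)]^j$ terms per site, with weight $1/j!$.

An odd number of hops cannot restore single occupancy, and two hops can do so only on the same bond. Hence

$$
H'=H_0+H_{\rm eff}+\sum_XB_X+\sum_XR_X .
$$

The bond terms of $H_{\rm eff}$ vanish when an end is charged. The terms $B_X=Q_XB_XQ_X$ have order one or two. The remainder obeys $\sum_{X\ni i}\|R_X\|\le C(t^3+t|t_\perp|)$.

Next we define contours. Distances are taken in the maximum norm, and two sites *touch* if their distance is one. A site is *good* if the $5\times5\times5$ cube around it shows a $z/w$ checkerboard and if, when it has type $w$, also $\tau_i=1$. Otherwise it is *bad*. These conditions define commuting projectors. A contour $\gamma$ is a maximal set of bad sites connected by touching. It contains $q_\gamma$ charged sites, and $\bar\gamma$ denotes $\gamma$ together with the sites touching it.

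In each component $O$ of the complement of $\gamma$, the boundary layer $O\cap\bar\gamma$ is connected [10]. Its sites are good, so they all show the same checkerboard, which we call the label of $O$. We need one geometric fact. If $j\in O\setminus\bar\gamma$ and $j'\notin O\setminus\bar\gamma$ are within distance two, both lie in the cube of a site of $O\cap\bar\gamma$. Both therefore follow the label of $O$.

Write $H_0+H_{\rm eff}+2J_cN=\sum_ik_i$ as follows. Each site receives its on-site energy and $2J_c$. Each $wz$ bond goes to its $w$ end, and each $ww$ bond is shared equally. On each vertical $wz$ bond, a constant $J_c$ is moved from the $z$ end to the $w$ end. Then $k_i=0$ on good sites, and

$$
\sum_{i\in\gamma}k_i\ge c\,(t^2|\gamma|+q_\gamma).\tag{13}
$$

To prove Eq. (13), fill every $O$ with the axial state of its label, so that the left side is the total energy. Without charges, this energy is $K+(J_c-J_1)N_{xy}$. A $w$ site with a $w$ neighbor is mixed, or lies on a blocked bond, or lies on a bond counted by $N_{xy}$. A vertical $zz$ pair is blocked. A planar $zz$ pair has either a $ww$ pair or a blocked vertical bond directly above it. Equation (3) thus bounds the energy below by $ct^2$ times the number of bad sites. If charges are present, replace them by $z$ sites. Each replacement removes an on-site energy of order one, changes the exchange energy by $O(t^2)$, and changes the status of at most 125 sites.

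We erase a contour using a shift, an idea due to Dobrushin [11]. Discard the content of $\bar\gamma$. Translate by $e_x$ each set $O\setminus\bar\gamma$ whose label differs from the exterior one; it stays inside $O$. Fill the vacant sites with the exterior axial state. This is a quantum channel with at most $8^{27|\gamma|}$ Kraus operators. By the geometric fact above, the refilled sites are good, and every retained site sees the same types in its cube as before. Other contours move rigidly, and the energy (13) is removed.

Perturbations supported on retained sites are only translated. The other $R_X$ contribute at most $C(t^3+t|t_\perp|)|\gamma|$ to the energy change. The other $B_X$ vanish after the erasure, and before it they act only on charges in $\gamma$, so they contribute at most $Ctq_\gamma$. Under conditions (11), erasing a union $\Gamma$ of contours one after another therefore lowers the mean of $H'$ by at least

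$$
g_\Gamma=c_0\,(t^2|\Gamma|+q_\Gamma),\qquad c_0>0.\tag{14}
$$

Tunneling does not conserve contours, so the classical Peierls argument does not apply; for other quantum versions see Ref. [12]. We use instead the energy–entropy balance inequality

$$
\beta\,\omega\big(A^\dagger[H',A]\big)\ge\omega(A^\dagger A)\ln\frac{\omega(A^\dagger A)}{\omega(AA^\dagger)}.\tag{15}
$$

It holds for every operator $A$ in a Gibbs state $\omega$, and it characterizes equilibrium (KMS) states in infinite volume [13].

Take a box $\Lambda$ inside a much larger torus. Let $\omega$ be the Gibbs state of $H'$ compressed to states that equal a fixed axial state outside $\Lambda$. Walking straight away from $\Lambda$, one never passes from a good site to a bad one. Hence outside sites are never enclosed by a contour, and any $\bar\gamma$ reaching them has the reference exterior label. Erasure thus respects the boundary condition.

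Let $E(D,Y)$ project onto the event that all sites of $D$ are bad and all sites of $Y$ are charged. For any fixed $0<\delta<1$ and small enough $\varepsilon$, we claim

$$
\omega\big(E(D,Y)\big)\le\delta^{|D|}\theta^{|Y|},\qquad\theta=t^{5/4}.\tag{16}
$$

Suppose this fails, and choose $(D,Y)$ to maximize the ratio of the two sides. Call the sites of the nonempty set $D\cup Y$ *seeds*, and put $p=\omega(E(D,Y))$. By maximality,

$$
\omega\big(E(D',Y')\big)\le p\,\delta^{|D'|-|D|}\theta^{|Y'|-|Y|}\quad\text{for all }D',Y'.\tag{17}
$$

Decompose $E(D,Y)=\sum_\Gamma\Pi_\Gamma$, where $\Gamma$ specifies the union of the contours containing seeds and the types on it. Apply Eq. (15) to $A_{\Gamma\alpha}=M_{\Gamma\alpha}\Pi_\Gamma$, where $M_{\Gamma\alpha}$ are the Kraus operators that erase $\Gamma$. With $p_{\Gamma\alpha}=\omega(A_{\Gamma\alpha}^\dagger A_{\Gamma\alpha})$ and $\omega(AA^\dagger)\le1$, Eq. (14) gives

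$$
\sum_{\Gamma,\alpha}p_{\Gamma\alpha}\big(\ln p_{\Gamma\alpha}+\beta g_\Gamma\big)\le\beta I,\qquad I=\sum_\Gamma\omega\big(\Pi_\Gamma H'\Pi_\Gamma-\Pi_\Gamma H'\big).\tag{18}
$$

The operator $H_0+H_{\rm eff}$ commutes with $\Pi_\Gamma$ and drops out of $I$. A term $W_X=B_X$ or $R_X$ can change the status only of sites in $X^+$, the set within distance two of $X$. It contributes only if $\Gamma$ meets or touches $X^+$. Let $F$ be the sum of these $\Pi_\Gamma$, and let $G\ge F$ be a projector commuting with $W_X$. By the Cauchy–Schwarz inequality, the contribution is at most $2\|W_X\|\sqrt{\omega(F)\omega(G)}$. For $B_X$ we may also multiply $F$ and $G$ by $Q_X$. There are three cases, in which constants may depend on $\delta$.

(i) $X^+$ contains no seed. Then $F$ is the event $E(D,Y)$ together with a bad path outside $X^+$ from a seed to a site touching $X^+$. It commutes with $W_X$, so we take $G=F$. Start the path at its last seed. By Eq. (17), a given path with $j$ further sites has probability at most $p\delta^j$, and $Q_X$ supplies another factor $|X|\theta$. There are at most $26^j$ such paths per seed. For $\delta<1/52$, which we may assume, the total is at most $Cp|D\cup Y|(t^3+t|t_\perp|+t\theta)$.

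(ii) $X^+$ contains a seed, but $X\cap Y=\emptyset$. Take $G=E(D\setminus X^+,Y)$, so that $\omega(G)\le p\delta^{-125|X|}$. Again $Q_X$ supplies a factor $|X|\theta$ in both probabilities. Equation (12) then gives the same total as in (i).

(iii) $X\cap Y\ne\emptyset$. Take $G=E(D\setminus X^+,Y\setminus X)$. The terms of order $n\ge2$ contribute at most $p|Y|\sum_{n\ge2}(Ct)^n\theta^{-(n+1)/2}\le Cp|Y|t^{1/8}$. At first order, $|X|=2$ and $Q_X$ retains one charge, which gives $Cp|Y|t\theta^{-1/2}$.

Altogether,

$$
|I|\le Cp\big[(t^{9/4}+t|t_\perp|)\,|D\cup Y|+t^{1/8}|Y|\big]\le\tfrac12\sum_{\Gamma,\alpha}p_{\Gamma\alpha}g_\Gamma
$$

for small $\varepsilon$. Equation (18) and the log-sum inequality now give $p\le\sum_{\Gamma,\alpha}e^{-\beta g_\Gamma/2}$. Exploring $\Gamma$ outward from the seeds shows that there are at most $C^n$ pairs $(\Gamma,\alpha)$ with $|\Gamma|=n$. Since $\beta t^2\ge1/\varepsilon$,

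$$
p\le e^{-\beta c_0|Y|/2}\sum_{n\ge\max(1,|D|)}\big(Ce^{-\beta c_0t^2/2}\big)^n\le\delta^{|D|}\theta^{|Y|}.
$$

This contradiction proves Eq. (16).

A site that differs from the reference state lies on or inside a contour. There are at most $C^n$ such contours of size $n$, so this has probability at most $C\delta$, with $C$ purely geometric. Let $\Lambda$ grow along a subsequence, after taking $\beta\to\infty$ if $T=0$. The limit is an equilibrium state of $H'$. Undoing the quasi-local transformation (12) gives an equilibrium state of $H$ and changes single-site probabilities by $O(t)$. This proves axial long-range order under conditions (11).

It remains to understand $V_3\to0$, where Eq. (3) no longer selects a state. We take $V_1>V_2=1$ and $t_\perp=0$, and let $t\to0$ with $V_3/t^2\to0$. Consider any limit, on local observables, of translation-invariant ground states of Eq. (1). Such ground states minimize the energy per site.

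At $J_3=0$ we have $H_{\rm eff}+2J_2N=2J_2N_b+(J_2-J_1)N_{xy}$. By Eq. (12), the energy per site of $H'$ is thus at least

$$
-2t^2+c\rho_q+ct^2\rho_v+t^4e_4-o(t^4).\tag{19}
$$

Here $\rho_q$ is the density of charges, $\rho_v$ is the density of bonds counted by $N_b+N_{xy}$, and $t^4e_4$ is the energy density of the singly occupied blocks at fourth order. A state with $\rho_q=\rho_v=0$ has energy $-2t^2+t^4e_4+o(t^4)$. The limit state therefore has $\rho_q=\rho_v=0$ and minimizes $e_4$ among such states.

In the allowed configurations, every $p_x$ has $p_z$ on both sides along $x$, every $p_y$ has $p_z$ on both sides along $y$, and no vertical bond joins two $z$ sites. A planar plaquette then contains at least two $z$ sites, while a vertical bond contains at most one. So the $z$ density is $1/2$, and both bounds are saturated with probability one. This does not yet force a checkerboard, since neighboring rows may still have identical types.

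With $P$ the projector onto single occupancy everywhere, $PSP=0$. Hence $Pe^{-S}P$ is Hermitian through second order, and our fourth-order block agrees with the standard Hermitian one [14]:

$$
-P\mathcal T\mathcal R\mathcal T\mathcal R\mathcal T\mathcal R\mathcal TP+\tfrac12\big\{P\mathcal T\mathcal R^2\mathcal TP,\;P\mathcal T\mathcal R\mathcal TP\big\},\tag{20}
$$

where $\mathcal T$ is the tunneling term and $\mathcal R=(1-P)/H_0$.

Each particle is confined to a line, so the only off-diagonal process in Eq. (20) rotates four alternating orbitals around a plaquette. In an $xy$ plaquette this requires forbidden $p_xp_y$ bonds. In a vertical plaquette, the conditions before and after the rotation together require a vertical $zz$ pair next to it. Equation (20) is therefore diagonal on the allowed configurations.

Every particle has two possible hops, each costing energy $1$, so the second term of Eq. (20) is constant. In the first term, in units of $t^4$, hops of two different particles contribute $-4/E$, where $E$ is the resulting energy. Generically $E=2$. For the $4N$ pairs in which one particle enters the site left by the other, $E=1$. If a $p_x$ and a $p_y$ enter the same site, $E=2+V_1$. Two steps of a single particle contribute $-1/E$. Here $E=1$, except that $E=V_1$ when a $p_x$ lands on a $p_y$ or conversely. Pauli-forbidden processes are absent.

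Relative to a constant, the energy is thus a sum of three costs attached to an intermediate site. Two equal orbitals pointing at it from opposite sides cost $2+1+1=4$. A $p_x$ and a $p_y$ both pointing at it cost $b$. A $p_x$ and a $p_y$ on opposite sides of it in the plane cost $\chi$. The last two costs are

$$
b=\frac{2V_1}{2+V_1}<2,\qquad\chi=1-\frac1{V_1}<1.\tag{21}
$$

Each $w$ site costs $4$, owing to its vertical neighbors. At a $z$ site, let $u$ and $v$ be the numbers of $p_x$ and $p_y$ pointing at it, and let $\varphi$ be its cost. If it has no planar $z$ neighbor, then $\varphi=f(u)+f(v)+buv$, with $f(0),f(1),f(2)=0,\chi,4$. If it has one, say along $y$, the plaquette rule forces $u=2$ and $v\le1$, and $\varphi=4+2bv$. In all cases

$$
\varphi\ge b+2\chi+(b+2)(u+v-2).\tag{22}
$$

Indeed, for $u+v=0,1,3,4$ the excess is at least $4+b-2\chi$, $2-\chi$, $2-2\chi$ and $4+b-2\chi$, respectively. For $(u,v)=(2,0)$ or $(0,2)$ it is $4-b-2\chi$. All these are positive, so equality holds only for $u=v=1$ with no planar $z$ neighbor. The mean of $u+v$ over the $z$ sites is $2$. A minimizer therefore saturates Eq. (22) everywhere, which gives a third kind of order.

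(S) *Every limit state is a mixture of patterns in which $p_z$ fills one sublattice of the cubic lattice, and every row and column of every $xy$ plane reads*

$$
\dots,\;p_z,\;p_x,\;p_z,\;p_y,\;p_z,\;p_x,\;p_z,\;p_y,\;\dots\tag{23}
$$

These are diagonal stripes with wave vector $(\pi/2,\pm\pi/2)$. No two such patterns differ on only finitely many sites, so the limit state is diagonal in the real orbitals. In particular, $\langle\ell_i\rangle$ and $\langle\ell_i\ell_j\rangle$ for $i\ne j$ tend to zero. Fluctuations do lift the $p_x$–$p_y$ degeneracy, as Ref. [5] anticipated, but the order they select at strong coupling preserves time-reversal symmetry. It separates the two chiral axial states over the window $|V_3|\ll t^2/V_2$.

In an experiment, the mean time-of-flight density would not distinguish (S) from (B), because an equal mixture of $p_x$ and $p_y$ has the same Wannier envelope as $p_x\pm ip_y$. The period-four pattern calls for a probe of two-particle correlations, such as noise interferometry [15].

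In summary, we have found the exact ground states and a uniform gap of the exchange model throughout the strong-coupling region with $J_3\neq0$. We have also proved axial long-range order in the Hubbard model at finite $t$, $t_\perp$ and $T$, and identified stripe order at very small $V_3$. The constant $\varepsilon$ in Eq. (11) is not an estimate of the critical temperature. Result (S) concerns the limit $t\to0$; it fixes neither the stacking of the planes nor the long-distance correlations at fixed $t$. The isotropic point $V_1=V_2$, $V_3=0$ also remains open. There the same counting gives a fourth-order cost per site of $4$ for (A) and $7/3$ for (S), but only $2/3$ when the orbital is set by $i_x+i_y+i_z$ modulo three. A further state must therefore take over near that point.

---

[1] K. I. Kugel and D. I. Khomskii, Sov. Phys. Usp. **25**, 231 (1982); Z. Nussinov and J. van den Brink, Rev. Mod. Phys. **87**, 1 (2015).

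[2] E. Zhao and W. V. Liu, Phys. Rev. Lett. **100**, 160403 (2008); C. Wu, Phys. Rev. Lett. **100**, 200406 (2008).

[3] G.-W. Chern and C. Wu, arXiv:1104.1614.

[4] K. Goyal, I. Reichenbach, and I. Deutsch, Phys. Rev. A **82**, 062704 (2010).

[5] P. Hauke, E. Zhao, K. Goyal, I. H. Deutsch, W. V. Liu, and M. Lewenstein, Phys. Rev. A **84**, 051603 (2011), arXiv:1103.5964.

[6] O. Dutta *et al.*, Rep. Prog. Phys. **78**, 066001 (2015), arXiv:1406.0181.

[7] C. Borgs, R. Kotecký, and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández, and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).

[8] N. Datta, R. Fernández, J. Fröhlich, and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996); N. Datta, R. Fernández, and J. Fröhlich, arXiv:math-ph/9809007.

[9] M. B. Hastings, arXiv:2302.14006.

[10] If a finite subset of $\mathbb Z^3$ and its complement are both connected by touching, so are its inner and outer boundary layers. See S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017), Chap. 7 and App. B.

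[11] R. L. Dobrushin, Funct. Anal. Appl. **2**, 302 (1968).

[12] J. Fröhlich and E. H. Lieb, Commun. Math. Phys. **60**, 233 (1978); C. Yin and A. Lucas, arXiv:2603.13212.

[13] This criterion is due to Roepstorff, Araki, and Sewell. See O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2* (Springer, 1997), Theorem 5.3.15.

[14] M. Takahashi, J. Phys. C **10**, 1289 (1977).

[15] E. Altman, E. Demler, and M. D. Lukin, Phys. Rev. A **70**, 013603 (2004).
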